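\documentclass[letterpaper, 11pt]{article}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{indentfirst}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\zero}{\mathbf{0}}

\begin{document}

\title{A Short Proof of the $\Theta(n)$-Multiplicative Improvement of the Gilbert-Varshamov Bound for Linear and Quantum Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
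\maketitle

\begin{abstract}
The \emph{Gilbert-Varshamov} (GV) bound guarantees the existence of large codes with a prescribed length $n$ and minimum distance. Yuan and Zhu recently improved it by a factor of order $n$ for linear codes over every fixed field $\F_q$ and at every fixed relative distance $0<\delta<1-1/q$. They also proved the analogous theorem for quantum stabilizer codes. We give a short, self-contained proof of both theorems in their full range. We keep their final step, in which one extra linear constraint removes all surviving low-weight words. The rest of our argument depends on one quantity, the largest number of solutions of $\bu+\bv+\bw=\by$ in a Hamming ball. We bound it by the AM-GM inequality in a single coordinate, with no concentration inequality and no Fourier analysis.

The quantum theorem then needs no separate analysis of linear dependencies. It follows from the same two lemmas after passing to the quotient by a symplectic self-dual code.
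\end{abstract}

\section{Introduction}

Write $\Vol_q(n,d)$ for the number of words of weight at most $d$ in $\F_q^n$. The \emph{Gilbert-Varshamov} (GV) bound~\cite{Gil,Var} provides a $q$-ary code of length $n$ and minimum distance $d$ with at least $q^n/\Vol_q(n,d-1)$ codewords, and this code can be taken to be linear. Algebraic geometry codes do exponentially better over certain large alphabets~\cite{TVZ}. We are concerned with polynomial gains that hold over every fixed field. For non-linear codes of fixed relative distance, a gain of order $n$ is due to Jiang and Vardy~\cite{JV} for $q=2$ and to Vu and Wu~\cite{VW} for general $q$.

For linear codes, Gaborit and Z\'emor~\cite{GZ} gained a factor of order $n$ in the binary case, at rate $1/2$ and for special lengths. Hao, Huang, Livshyts and Tikhomirov~\cite{HHLT} gained $\sqrt n$ at all rates and over all fields. Yuan and Zhu first gave another proof of that result~\cite{YZ1} and then reached the factor $n$~\cite{YZ2}. Their proof of the latter result counts minimally dependent sets of low-weight words. It rests on an estimate from~\cite{YZ1} for sums of arbitrarily many random points of a ball, which is proved by Chernoff bounds and an induction on the number of summands.

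Two other proofs treat binary codes. Saglam~\cite{Sag} counts odd circuits by Fourier analysis, using the moment and tail bounds of Kirshner and Samorodnitsky~\cite{KS}, and also covers sublinear distances. Yuan and Zhu~\cite{YZ3} count orbits of a cyclic group and obtain a subexponential time construction. They also cite work of Zhu~\cite{Zhu} on reducing the randomness needed, which we know only from their description.

Stabilizer codes correspond to symplectic self-orthogonal codes~\cite{AK,KKKS} and have a GV bound of their own; see, e.g.,~\cite{FM}. It was improved by a factor of order $\sqrt n$ in~\cite{YZ1} and of order $n$ in~\cite{YZ2}. The proof in~\cite{YZ2} is considerably longer than its classical counterpart. It computes how a random self-orthogonal code meets a given subspace, distinguishes two kinds of dependence, truncates the number of low-weight words, and splits into cases according to the rate.

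In this paper we show that both theorems of~\cite{YZ2} follow from two short lemmas.

\subsection{Our Contributions and Techniques}

Our first contribution is a simpler proof of \cite[Theorem~3.1]{YZ2}, stated below as Theorem~\ref{thm:main}. For a set $X$, let $\Delta(X)$ be the largest number of ways of writing one vector as an ordered sum of three elements of $X$. Trivially $\Delta(X)\le |X|^2$, with equality for a subspace. Lemma~\ref{lem:three} shows that a Hamming ball saves a factor $e^{-\Omega(n)}$ on the trivial bound. The proof is one application of the AM-GM inequality on the alphabet, raised to the $n$-th power. Lemma~\ref{lem:avoid} shows that, for any set $X$ closed under scalar multiplication, a saving of $e^{-h}$ in $\Delta(X)$ gives a gain of order $h$ in the GV bound for subspaces avoiding $X$. Its union bound is a single binomial sum, with no bookkeeping of projective points or coefficients.

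Our second contribution is a reduction of \cite[Theorem~4.1]{YZ2}, stated below as Theorem~\ref{thm:quantum}, to the same lemmas. If $\Lambda$ is symplectic self-dual, then every subspace containing $\Lambda$ contains its own dual. Hence there is no orthogonality constraint left in $\F_q^{2n}/\Lambda$, and we apply Lemma~\ref{lem:avoid} there. The only probability we need from symplectic geometry is that of a random $\Lambda$ containing one given vector.

Several ideas come from earlier work. Making the low-weight words of a random code independent and removing them with one linear functional is the idea of Yuan and Zhu~\cite{YZ2}. We use it in parity-check form, as does Saglam~\cite{Sag}. Independence of short vectors has a parallel history for random lattices; see~\cite{Sch,Kla}. The statement of Lemma~\ref{lem:three} is essentially an estimate of Guruswami, H\aa stad and Kopparty~\cite{GHK}, and related estimates appear in~\cite{JV,VW,HHLT,KLT}. Our proof of it is the usual AM-GM proof of Young's convolution inequality, with attention to strictness. Building a quantum code from a self-dual code and a classical code in the quotient is the viewpoint of codeword stabilized codes~\cite{CSSZ}, which was used for a GV bound in~\cite{KDP}. We make no attempt to optimize constants.

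\subsection{Organization}

Section~\ref{sec:2} fixes notation and lists the standard facts we use. Section~\ref{sec:3} proves the two lemmas and the theorem for linear codes. Section~\ref{sec:4} deduces the theorem for quantum codes.

\section{Preliminaries}\label{sec:2}

\subsection{Linear Codes}

Let $A$ be a finite abelian group of order $Q\ge2$. We will take $A=\F_q$ or $A=\F_q^2$. The weight $\wt(\bx)$ of $\bx\in A^n$ is its number of nonzero coordinates. An $[n,k,d]_q$ code is a $k$-dimensional subspace of $\F_q^n$ whose nonzero words have weight at least $d$. One can always make the minimum weight exactly $d$: zeroing a coordinate in the support of a lightest nonzero word, in all codewords, lowers a minimum weight larger than $d$ by one and preserves the dimension.

\begin{defn}[Hamming ball]
Let $B_A(n,d):=\{\bx\in A^n:\wt(\bx)\le d\}$. Its size is $\Vol_Q(n,d):=\sum_{i=0}^d\binom ni(Q-1)^i$.
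\end{defn}

Put $H_Q(\delta):=\delta\log_Q(Q-1)-\delta\log_Q\delta-(1-\delta)\log_Q(1-\delta)$. For fixed $0<\delta<1-1/Q$ we have the textbook estimate \cite[Proposition~3.3.3]{GRS}
\begin{equation}\label{eq:volume}
Q^{H_Q(\delta)n-o(n)}\le \Vol_Q(n,\lfloor\delta n\rfloor)\le Q^{H_Q(\delta)n}.
\end{equation}

\begin{defn}[Three-term count]
For a subset $X$ of a finite abelian group, let
\[
\Delta(X):=\max_{\by}\,\bigl|\{(\bu,\bv,\bw)\in X^3:\bu+\bv+\bw=\by\}\bigr|,
\]
where $\by$ ranges over the group.
\end{defn}

\subsection{Quantum Codes}

Identify $\F_q^{2n}$ with $A^n$ for $A=\F_q^2$, so that a vector is a list of $n$ pairs $(a_i,b_i)$. Its weight in $A^n$ is called its symplectic weight, and $d_S(\cC)$ denotes the least symplectic weight of a nonzero word of $\cC$. The symplectic ball of radius $d$ is thus $B_A(n,d)$, and its size is $\Vol_q^S(2n,d):=\Vol_{q^2}(n,d)$.

Let $\cC^{\perp_S}$ be the dual of a subspace $\cC$ under the nondegenerate alternating form $\sum_i(a_ib_i'-b_ia_i')$. Then $\dim\cC^{\perp_S}=2n-\dim\cC$ and $(\cC^{\perp_S})^{\perp_S}=\cC$. We call $\cC$ \emph{self-orthogonal} if $\cC\subseteq\cC^{\perp_S}$ and \emph{self-dual} if equality holds. Self-dual codes have dimension $n$, and $\{b_1=\dots=b_n=0\}$ is an example.

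The symplectic group permutes the self-dual codes and is transitive on nonzero vectors. So a uniformly random self-dual code $\Lambda$ contains every nonzero vector with the same probability, namely
\begin{equation}\label{eq:selfdual}
\Pr[\bx\in\Lambda]=\frac{q^n-1}{q^{2n}-1}<q^{-n}\qquad(\bx\ne\zero).
\end{equation}

The following standard result is needed only for Corollary~\ref{cor:quantum}.

\begin{lemma}[{\cite{AK}, \cite[Theorem~13]{KKKS}}]\label{lem:stabilizer}
A $k$-dimensional self-orthogonal code $\cC\subseteq\F_q^{2n}$ yields an $[[n,n-k,d']]_q$ stabilizer code with $d'\ge d_S(\cC^{\perp_S})$.
\end{lemma}

\section{The Improved Gilbert-Varshamov Bound for Linear Codes}\label{sec:3}

The goal of this section is the following theorem.

\begin{thm}[{\cite[Theorem~3.1]{YZ2}}]\label{thm:main}
Fix a prime power $q$ and $0<\delta<1-1/q$, and put $d-1=\lfloor\delta n\rfloor$. There is a constant $c_{q,\delta}>0$ such that, for all sufficiently large $n$, an $[n,k,d]_q$ code exists for every $k\ge1$ with
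\begin{equation}\label{eq:main}
\frac{q^k-1}{q-1}<c_{q,\delta}\,n\,\frac{q^n}{\Vol_q(n,d-1)}.
\end{equation}
\end{thm}

We begin with the one property of the ball that we need besides its volume.

\begin{lemma}\label{lem:three}
Fix an abelian group $A$ of order $Q\ge2$ and $0<\delta<1-1/Q$, and let $B=B_A(n,\lfloor\delta n\rfloor)$. There is a constant $\gamma>0$ such that $\Delta(B)\le e^{-\gamma n}|B|^2$ for all sufficiently large $n$.
\end{lemma}

\begin{proof}
Define a probability distribution on $A$ by $\mu(0)=1-\delta$ and $\mu(a)=\delta/(Q-1)$ for $a\ne0$. The assumption on $\delta$ says that $\mu(0)>\mu(a)$ for $a\ne 0$. For each $y\in A$, the AM-GM inequality gives
\[
\sum_{a+b+c=y}\bigl(\mu(a)\mu(b)\mu(c)\bigr)^{2/3}
<\sum_{a+b+c=y}\frac{\mu(a)\mu(b)+\mu(b)\mu(c)+\mu(c)\mu(a)}{3}=1.
\]
The inequality is strict because of any term with $a\ne0=b$. The equality holds because any two of $a,b,c$ range freely over $A^2$. Let $\rho<1$ be the maximum of the left-hand side over $y\in A$.

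For $\bx\in A^n$ put $\mu(\bx)=\prod_i\mu(x_i)$. This decreases with $\wt(\bx)$, so every $\bx\in B$ has
\[
\mu(\bx)\ge(1-\delta)^{(1-\delta)n}\Bigl(\frac{\delta}{Q-1}\Bigr)^{\delta n}=Q^{-H_Q(\delta)n}.
\]
For any $\by\in A^n$, the sum of $(\mu(\bu)\mu(\bv)\mu(\bw))^{2/3}$ over all solutions of $\bu+\bv+\bw=\by$ in $(A^n)^3$ factors over the coordinates, and so is at most $\rho^n$. Each solution in $B^3$ contributes at least $Q^{-2H_Q(\delta)n}$. Hence, by~\eqref{eq:volume},
\[
\Delta(B)\le\rho^nQ^{2H_Q(\delta)n}\le\rho^ne^{o(n)}|B|^2,
\]
and $\gamma=\frac12\ln(1/\rho)$ works.
\end{proof}

The next lemma turns a saving in $\Delta$ into a large subspace. It does not involve a metric.

\begin{lemma}\label{lem:avoid}
Let $V$ be a finite-dimensional $\F_q$-vector space, and let $X\subseteq V$ contain $\zero$ and be closed under scalar multiplication. Let $1\le r\le\dim V$ be an integer, and let $N,h>0$ satisfy
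\[
|X|\le N,\qquad \Delta(X)\le e^{-h}N^2,\qquad N<\frac h2\,q^{r-1}.
\]
Then $V$ has a subspace $U$ of codimension $r$ with $U\cap X=\{\zero\}$.
\end{lemma}

\begin{proof}
Write $\sigma(T)$ for the sum of the elements of a set $T$. Call $T\subseteq X$ an \emph{obstruction} if $T$ is linearly independent, $|T|\ge2$ and $\sigma(T)\in X$. Let $K$ be the kernel of a uniformly random linear map $V\to\F_q^{r-1}$, and put $p=q^{-(r-1)}$. A linearly independent set $T$ lies in $K$ with probability $p^{|T|}$.

Write each obstruction as a disjoint union $T=S\cup\{\bu,\bv\}$. Then $\bw=-\sigma(T)$ lies in $X$ and $\bu+\bv+\bw=-\sigma(S)$, so each $S\subseteq X$ arises from at most $\Delta(X)$ obstructions. Using $t^2\le e^t$ for $t\ge0$, we find that the expected number of obstructions in $K$ is at most
\[
\sum_{S\subseteq X}\Delta(X)\,p^{|S|+2}=\Delta(X)\,p^2(1+p)^{|X|}\le e^{-h}(pN)^2e^{pN}\le e^{2pN-h}<1.
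\]
Fix a kernel $K$ that contains no obstruction.

Take a maximal linearly independent family $\bv_1,\dots,\bv_m$ in $K\cap X$ and a linear functional $\varphi$ on $V$ with $\varphi(\bv_i)=1$ for all $i$. Suppose that some nonzero $\bx\in X$ lies in $K\cap\ker\varphi$. By maximality $\bx=\sum_ia_i\bv_i$, and $\sum_ia_i=\varphi(\bx)=0$, so at least two of the $a_i$ are nonzero. Then $\{a_i\bv_i:a_i\ne0\}$ is an obstruction in $K$, a contradiction. Thus $K\cap\ker\varphi$ meets $X$ only in $\zero$. Its codimension is at most $r$, so it contains the required $U$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $B=B_{\F_q}(n,d-1)$, $N=|B|$ and $r=n-k$. Take $\gamma$ from Lemma~\ref{lem:three} and set $c_{q,\delta}=\gamma/(2q^2)$. The left-hand side of~\eqref{eq:main} is at least $q^{k-1}$, so
\[
N<c_{q,\delta}\,n\,q^{r+1}=\frac{\gamma n}{2}\,q^{r-1}.
\]
Since $N$ grows exponentially, this forces $r\ge1$ for large $n$. Lemma~\ref{lem:avoid} with $V=\F_q^n$, $X=B$ and $h=\gamma n$ gives a $k$-dimensional subspace with no nonzero word of weight at most $d-1$.
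\end{proof}

\section{The Improved Gilbert-Varshamov Bound for Quantum Codes}\label{sec:4}

We now turn to the symplectic version.

\begin{thm}[{\cite[Theorem~4.1]{YZ2}}]\label{thm:quantum}
Fix a prime power $q$ and $0<\delta<1-1/q^2$ with $H_{q^2}(\delta)<1/2$, and put $d-1=\lfloor\delta n\rfloor$. There is a constant $c'_{q,\delta}>0$ such that the following holds for all sufficiently large $n$. If $1\le k\le n$ and
\begin{equation}\label{eq:quantum}
\frac{q^{2n-k}-1}{q-1}<c'_{q,\delta}\,n\,\frac{q^{2n}}{\Vol_q^S(2n,d-1)},
\end{equation}
then there is a $k$-dimensional self-orthogonal code $\cC\subseteq\F_q^{2n}$ with $d_S(\cC^{\perp_S})\ge d$.
\end{thm}

In this section $B\subseteq\F_q^{2n}$ is the symplectic ball of radius $d-1$ and $N=|B|$. We show that the saving in $\Delta(B)$ survives in the quotient by a suitable self-dual code.

\begin{lemma}\label{lem:quotient}
Under the assumptions of Theorem~\ref{thm:quantum} on $q$ and $\delta$, there is a constant $\gamma'>0$ with the following property. For all sufficiently large $n$, there is a self-dual code $\Lambda$ such that $\Lambda\cap B=\{\zero\}$ and the image $X$ of $B$ in $\F_q^{2n}/\Lambda$ satisfies $\Delta(X)\le e^{-\gamma'n}N^2$.
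\end{lemma}

\begin{proof}
By Lemma~\ref{lem:three} with $A=\F_q^2$, the upper bound in~\eqref{eq:volume} and $H_{q^2}(\delta)<1/2$, there is a constant $\gamma>0$ such that, for large $n$,
\[
\Delta(B)\le e^{-\gamma n}N^2\qquad\text{and}\qquad Nq^{-n}\le e^{-\gamma n}<\tfrac12.
\]
Choose a self-dual code $\Lambda$ uniformly at random, and let $Z$ count the quadruples in $B^4$ whose sum is a nonzero element of $\Lambda$. By~\eqref{eq:selfdual}, $\Pr[\Lambda\cap B\ne\{\zero\}]<1/2$ and $\mathbb E[Z]\le N^4q^{-n}$. Markov's inequality therefore gives a $\Lambda$ with $\Lambda\cap B=\{\zero\}$ and $Z\le2N^4q^{-n}$. Fix this $\Lambda$.

Let $R(\bz)$ be the number of pairs in $X^2$ with sum $\bz$. Since $X=-X$, the sum $\sum_{\bz}R(\bz)^2$ counts the quadruples in $X^4$ with sum zero. Each of these is the image of a quadruple in $B^4$ with sum in $\Lambda$, and at most $N\Delta(B)$ quadruples in $B^4$ have sum zero. Hence
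\[
\sum_{\bz}R(\bz)^2\le N\Delta(B)+Z\le3e^{-\gamma n}N^3.
\]
By the Cauchy-Schwarz inequality,
\[
\Delta(X)=\max_{\by}\sum_{\bw\in X}R(\by-\bw)\le\Bigl(|X|\sum_{\bz}R(\bz)^2\Bigr)^{1/2}\le\sqrt3\,e^{-\gamma n/2}N^2.
\]
So $\gamma'=\gamma/3$ works for large $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quantum}]
Take $\gamma'$, $\Lambda$ and $X$ from Lemma~\ref{lem:quotient}, and set $c'_{q,\delta}=\gamma'/(2q^2)$. The left-hand side of~\eqref{eq:quantum} is at least $q^{2n-k-1}$, so $N<\frac{\gamma'n}{2}q^{k-1}$. The set $X$ is closed under scalar multiplication and has at most $N$ elements. Apply Lemma~\ref{lem:avoid} in the $n$-dimensional space $\F_q^{2n}/\Lambda$ with $r=k$ and $h=\gamma'n$, and let $W\subseteq\F_q^{2n}$ be the preimage of the resulting subspace. Then $W$ contains $\Lambda$, has codimension $k$, and satisfies $W\cap B=\Lambda\cap B=\{\zero\}$.

The code $\cC=W^{\perp_S}$ has dimension $k$, and
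\[
\cC=W^{\perp_S}\subseteq\Lambda^{\perp_S}=\Lambda\subseteq W=\cC^{\perp_S}.
\]
Thus $\cC$ is self-orthogonal and $d_S(\cC^{\perp_S})=d_S(W)\ge d$.
\end{proof}

Lemma~\ref{lem:stabilizer} translates this into a statement about quantum codes.

\begin{cor}\label{cor:quantum}
In the setting of Theorem~\ref{thm:quantum}, for all sufficiently large $n$ and every $1\le k\le n$ satisfying~\eqref{eq:quantum}, there is an $[[n,n-k,d']]_q$ stabilizer code with $d'\ge d$.
\end{cor}

\begin{thebibliography}{99}

\bibitem{AK} A.~Ashikhmin and E.~Knill, ``Nonbinary quantum stabilizer codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~47, no.~7, 2001.

\bibitem{CSSZ} A.~Cross, G.~Smith, J.~A. Smolin, and B.~Zeng, ``Codeword stabilized quantum codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~55, no.~1, 2009.

\bibitem{FM} K.~Feng and Z.~Ma, ``A finite Gilbert-Varshamov bound for pure stabilizer quantum codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~50, no.~12, 2004.

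\bibitem{GZ} P.~Gaborit and G.~Z\'emor, ``Asymptotic improvement of the Gilbert-Varshamov bound for linear codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~54, no.~9, 2008.

\bibitem{Gil} E.~N. Gilbert, ``A comparison of signalling alphabets,'' \emph{Bell Syst. Tech. J.}, vol.~31, 1952.

\bibitem{GHK} V.~Guruswami, J.~H\aa stad, and S.~Kopparty, ``On the list-decodability of random linear codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~57, no.~2, 2011.

\bibitem{GRS} V.~Guruswami, A.~Rudra, and M.~Sudan, \emph{Essential Coding Theory}, book draft.

\bibitem{HHLT} J.~Hao, H.~Huang, G.~V. Livshyts, and K.~Tikhomirov, ``Distribution of the minimum distance of random linear codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~68, no.~10, 2022.

\bibitem{JV} T.~Jiang and A.~Vardy, ``Asymptotic improvement of the Gilbert-Varshamov bound on the size of binary codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~50, no.~8, 2004.

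\bibitem{KKKS} A.~Ketkar, A.~Klappenecker, S.~Kumar, and P.~K. Sarvepalli, ``Nonbinary stabilizer codes over finite fields,'' \emph{IEEE Trans. Inf. Theory}, vol.~52, no.~11, 2006.

\bibitem{KLT} J.~Kim, H.~Liu, and T.~Tran, ``Exponential decay of intersection volume with applications on list-decodability and Gilbert-Varshamov type bound,'' arXiv:2112.11274, 2021.

\bibitem{KS} N.~Kirshner and A.~Samorodnitsky, ``A moment ratio bound for polynomials and some extremal properties of Krawtchouk polynomials and Hamming spheres,'' \emph{IEEE Trans. Inf. Theory}, vol.~67, no.~6, 2021.

\bibitem{Kla} B.~Klartag, ``Poisson approximation of random lattices,'' arXiv:2605.10479, 2026.

\bibitem{KDP} A.~A. Kovalev, I.~Dumer, and L.~P. Pryadko, ``Design of additive quantum codes via the code-word-stabilized framework,'' \emph{Phys. Rev. A}, vol.~84, 062319, 2011.

\bibitem{Sag} M.~Saglam, ``Linear codes exceeding the Gilbert-Varshamov bound,'' arXiv:2612.08065, 2026.

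\bibitem{Sch} W.~M. Schmidt, ``The measure of the set of admissible lattices,'' \emph{Proc. Amer. Math. Soc.}, vol.~9, 1958.

\bibitem{TVZ} M.~A. Tsfasman, S.~G. Vl\u{a}du\c{t}, and T.~Zink, ``Modular curves, Shimura curves, and Goppa codes, better than Varshamov-Gilbert bound,'' \emph{Math. Nachr.}, vol.~109, 1982.

\bibitem{Var} R.~R. Varshamov, ``Estimate of the number of signals in error correcting codes,'' \emph{Dokl. Akad. Nauk SSSR}, vol.~117, 1957.

\bibitem{VW} V.~Vu and L.~Wu, ``Improving the Gilbert-Varshamov bound for $q$-ary codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~51, no.~9, 2005.

\bibitem{YZ1} C.~Yuan and R.~Zhu, ``Improvement of the Gilbert-Varshamov bound for linear codes and quantum codes,'' arXiv:2601.18590, 2026.

\bibitem{YZ2} C.~Yuan and R.~Zhu, ``A $\Theta(n)$-multiplicative improvement of the Gilbert-Varshamov bound for linear and quantum codes,'' arXiv:2611.16447, 2026.

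\bibitem{YZ3} C.~Yuan and R.~Zhu, ``Constructing binary linear codes beyond the Gilbert-Varshamov bound in subexponential time,'' arXiv:2612.33935, 2026.

\bibitem{Zhu} Zhu, ``Algebraic symmetry and limited independence for $\Theta(n)$-multiplicative improvements to the linear Gilbert-Varshamov bound,'' 2026, as cited in~\cite{YZ3}.

\end{thebibliography}

\end{document}
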